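\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ima}{Im}

\title[A short proof of geometric Borg's theorem]{A short proof of geometric Borg's theorem in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta+V$ be a discrete Schr\"odinger operator on $\Z^d$ with a complex-valued periodic potential. W.~Liu determined when its Bloch variety contains the graph of an entire function, counted the potentials with this property, and showed that the real ones are constant. We give short proofs of all three results. The characterization follows from Liouville's theorem in one variable, the real case from the trace of the square of the Floquet matrix, and the count from B\'ezout's theorem. No expansion of the eigenvalues is needed.
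\end{abstract}

\maketitle

\section{Introduction and main results}

Fix positive integers $q_1,\dots,q_d$. Put $\Gamma=q_1\Z\oplus\cdots\oplus q_d\Z$, $Q=q_1\cdots q_d$ and
\[
W=\{n\in\Z^d: 0\le n_j<q_j,\ j=1,\dots,d\}.
\]
Let $V:\Z^d\to\C$ be $\Gamma$-periodic, that is, invariant under translations by $\Gamma$. We study the operator $H=\Delta+V$, where
\[
(\Delta u)(n)=\sum_{j=1}^d\bigl(u(n+\mathbf e_j)+u(n-\mathbf e_j)\bigr)
\]
and $\mathbf e_1,\dots,\mathbf e_d$ are the coordinate vectors.

For $k\in\C^d$, the functions $u:\Z^d\to\C$ with
\begin{equation}\label{floquet}
u(n+q_j\mathbf e_j)=e^{2\pi i k_j}u(n),\qquad n\in\Z^d,\ j=1,\dots,d,
\end{equation}
are determined by their values on $W$. They form a $Q$-dimensional space on which $H$ acts by a matrix $D_V(k)$, the Floquet matrix. The Bloch variety of $H$ is
\[
B(H)=\{(k,\lambda)\in\C^d\times\C:\det(D_V(k)-\lambda I)=0\}.
\]

Borg's theorem \cite{borg} says that in one dimension a real periodic potential with no spectral gaps is constant; see \cite[Theorem 5.4.21]{simon} for the discrete case. For $d\ge2$ the absence of gaps no longer forces this \cite{hj,ksurvey}. The geometric version of the theorem \cite{as,kt}, stated as a conjecture in \cite[Conjecture 5.39]{ksurvey}, assumes instead that $B(H)$ contains the graph of an entire function. Kn\"orrer and Trubowitz \cite{kt} proved it for continuous operators in dimension two. For discrete operators, Liu \cite{liu} proved it in every dimension and treated complex potentials as well.

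The purpose of this paper is to give a short proof of the three main theorems of \cite{liu}, which we now state. For $l\in W$, let
\begin{equation}\label{defE}
E_l(k)=\sum_{j=1}^d\Bigl(e^{2\pi i k_j/q_j}+e^{-2\pi i (k_j+l_j)/q_j}\Bigr).
\end{equation}

\begin{theorem}\label{thm1}
For a $\Gamma$-periodic $V:\Z^d\to\C$, the following are equivalent.
\begin{enumerate}
\item For some $l\in W$ and $K\in\C$,
\begin{equation}\label{product}
\det(D_V(k)-\lambda I)=\prod_{n\in W}\bigl(K+E_l(k+n)-\lambda\bigr)\quad\text{on }\C^d\times\C.
\end{equation}
\item $B(H)$ contains the graph of an entire function $f:\C^d\to\C$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
A $\Gamma$-periodic $V:\Z^d\to\R$ is constant if and only if $B(H)$ contains the graph of an entire function.
\end{theorem}

Write $V\sim Y$, and call $V$ and $Y$ Floquet isospectral, when $D_V(k)$ and $D_Y(k)$ have the same characteristic polynomial for every $k\in\R^d$. By analyticity, the same then holds for every $k\in\C^d$. Let $X_e$ be the set of $\Gamma$-periodic $V:\Z^d\to\C$ that satisfy $\sum_{n\in W}V(n)=0$ and condition (2) of Theorem \ref{thm1}.

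\begin{theorem}\label{thm3}
The set $X_e$ consists of exactly $Q$ Floquet isospectrality classes and has at most $Q\cdot Q!$ elements.
\end{theorem}

\begin{remark}
A class in $X_e$ can contain several potentials. The class of $V=0$ is studied in \cite{faust,cfk}.
\end{remark}

The proof of Theorem \ref{thm1} in \cite{liu} first constructs a region in which the moduli of the Floquet multipliers lie on widely separated scales. There Gershgorin's theorem separates all $Q$ eigenvalues, and also those of an auxiliary matrix in $d-1$ variables. The implicit function theorem at infinity then gives a Laurent expansion of each eigenvalue, which is compared with that of $f$. Theorem \ref{thm2} is deduced with the help of an Ambarzumian type theorem \cite{kap}.

Our observation is that the eigenvalues of $D_V(k)$ need not be separated, labeled or expanded. When $k_j$ alone varies, $D_V(k)$ is, up to similarity and a bounded error, a scalar multiple of one unitary shift in each of the two half-planes. This determines $f$ on that complex line up to a bounded error, and Liouville's theorem makes the error constant. The multiplicities of the eigenvalues of the shift play no role, so the dimension $d$ causes no difficulty. We also do not need to know beforehand that $f$ is periodic. In the real case, the trace identity \eqref{trace2} gives the conclusion at once.

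Several ingredients are borrowed. Treating one coordinate at a time, recovering all eigenvalues from the integer translates of $f$, and reducing the existence part of Theorem \ref{thm3} to an inverse eigenvalue problem for $d=1$ all come from \cite{liu}. The estimate \eqref{bf} is a case of the Bauer--Fike inequality \cite{bf}. Such an enclosure is combined with continuity along a ray in Liu's recent work on irreducibility for continuous operators \cite{liu26}. The idea of identifying an entire eigenvalue from its growth appears in Kato's proof of the Motzkin--Taussky theorem on linear pencils \cite{mt}, \cite[Chapter II, \S2.5]{kato}. Comparing traces of squares is a standard way to prove Ambarzumian type theorems. Lemma \ref{lemfri} is due to Friedland \cite{fri72,fri77}, and we include its proof. No result of \cite{liu} is assumed.

Section \ref{S2} fixes notation, and Section \ref{S3} contains the lemma on which the argument rests. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{S4}, and Theorem \ref{thm3} in Section \ref{S5}.

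\section{Basics}\label{S2}

Throughout, $z_j=e^{2\pi i k_j/q_j}$ and $\rho_j=e^{2\pi i/q_j}$. On $\ell^2(\Z^d/\Gamma)$, let $(S_jv)(n)=v(n+\mathbf e_j)$. Each $S_j$ is unitary and satisfies $S_j^{q_j}=I$. A function $u$ obeys \eqref{floquet} exactly when $u(n)=z_1^{n_1}\cdots z_d^{n_d}\,v(n)$ with $v$ $\Gamma$-periodic. This substitution shows that $D_V(k)$ is similar to
\begin{equation}\label{defL}
L_V(z)=V+\sum_{j=1}^d\bigl(z_jS_j+z_j^{-1}S_j^{-1}\bigr),
\end{equation}
where $V$ acts as a diagonal matrix. It is also clear from \eqref{floquet} that
\begin{equation}\label{period}
D_V(k+n)=D_V(k),\qquad n\in\Z^d.
\end{equation}

In the variables $z$,
\begin{equation}\label{Ez}
E_l(k+n)=\sum_{j=1}^d\bigl(\rho_j^{n_j}z_j+\rho_j^{-n_j-l_j}z_j^{-1}\bigr).
\end{equation}
Hence, as $(l,n)$ ranges over $W\times W$, the functions $E_l(\cdot+n)$ are pairwise distinct. They are precisely the functions $\sum_j(\alpha_jz_j+\beta_jz_j^{-1})$ with $\alpha_j^{q_j}=\beta_j^{q_j}=1$.

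By the identity theorem, a finite product of nonzero entire functions on $\C^d$ is nonzero on a dense set. We use this fact below without further comment.

\section{Entire eigenvalues in one variable}\label{S3}

We write $\sigma(M)$ for the set of eigenvalues of a matrix $M$, and $\|M\|$ for its operator norm.

\begin{lemma}\label{keylem}
Let $S$ be a unitary matrix and $A$ any complex matrix of the same size. Suppose that $g:\C\to\C$ is entire and
\[
g(t)\in\sigma\bigl(e^{it}S+e^{-it}S^{-1}+A\bigr)\quad\text{for all }t\in\C.
\]
Then $g(t)=\alpha e^{it}+\beta e^{-it}+c$ for some $\alpha\in\sigma(S)$, $\beta\in\sigma(S^{-1})$ and $c\in\C$.
\end{lemma}

\begin{proof}
Put $C=1+\|A\|$. Let $\Ima t\le0$, so that $|e^{-it}|\le 1$, and let $v$ be a unit eigenvector for the eigenvalue $g(t)$. Since $S$ has an orthonormal eigenbasis,
\begin{equation}\label{bf}
\min_{\alpha\in\sigma(S)}|g(t)-\alpha e^{it}|\le\|(g(t)-e^{it}S)v\|=\|(e^{-it}S^{-1}+A)v\|\le C.
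\end{equation}
In other words, $\dist(e^{-it}g(t),\sigma(S))\le Ce^{\Ima t}$.

Choose $R>0$ so large that the closed discs of radius $Ce^{-R}$ about the distinct points of $\sigma(S)$ are disjoint. The half-plane $\Ima t\le -R$ is connected, so $e^{-it}g(t)$ maps it into just one of these discs. The center $\alpha$ of that disc attains the minimum in \eqref{bf} on the whole half-plane. Thus
\[
|g(t)-\alpha e^{it}|\le C\quad\text{for }\Ima t\le -R.
\]
The same argument for $g(-t)$ and $S^{-1}$, with the same $R$, gives $\beta\in\sigma(S^{-1})$ such that
\[
|g(t)-\beta e^{-it}|\le C\quad\text{for }\Ima t\ge R.
\]
Therefore $h(t)=g(t)-\alpha e^{it}-\beta e^{-it}$ satisfies $|h(t)|\le C+1$ for $|\Ima t|\ge R$. It is also bounded for $|\Ima t|\le R$, because there $|g(t)|\le 2e^R+\|A\|$. By Liouville's theorem, $h$ is constant.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{S4}

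\begin{proof}[\bf Proof of Theorem \ref{thm1}]
If (1) holds, take $f=K+E_l$.

Assume (2) and fix $j$. Freeze the variables other than $k_j$. By \eqref{defL}, Lemma \ref{keylem} applies with $t=2\pi k_j/q_j$ and $S=S_j$. It gives $f=\alpha z_j+\beta z_j^{-1}+c$ with $\alpha^{q_j}=\beta^{q_j}=1$, where $\alpha,\beta,c$ may depend on the frozen variables. Consequently,
\[
\prod_{\alpha^{q_j}=\beta^{q_j}=1}\frac{\partial}{\partial k_j}\bigl(f-\alpha z_j-\beta z_j^{-1}\bigr)=0\quad\text{on }\C^d.
\]
So one factor, say the one indexed by $(\alpha_j,\beta_j)$, vanishes identically. Doing this for every $j$, we find that $f-\sum_j(\alpha_jz_j+\beta_jz_j^{-1})$ has zero gradient and hence equals a constant $K$. By \eqref{Ez}, $f(k)=K+E_l(k+m)$ for some $l,m\in W$.

By \eqref{period}, $f(k+n-m)=K+E_l(k+n)$ is an eigenvalue of $D_V(k)$ for each $n\in W$. These $Q$ entire functions of $k$ are pairwise distinct, so they take $Q$ distinct values for a dense set of $k$. For such $k$ they exhaust the eigenvalues of the $Q\times Q$ matrix $D_V(k)$, and \eqref{product} holds. By continuity it holds for all $k$.
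\end{proof}

\begin{lemma}\label{lemtrace}
If \eqref{product} holds, then
\begin{align}
\frac1Q\sum_{n\in W}V(n)&=K,\label{trace1}\\
\frac1Q\sum_{n\in W}(V(n)-K)^2&=2\sum_{j=1}^d\bigl(e^{-2\pi i l_j/q_j}-1\bigr).\label{trace2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{product}, $\tr(L_V(z)-K)^p=\sum_{n\in W}E_l(k+n)^p$ for $p=1,2$. Both sides are Laurent polynomials in $z$, and we compare their constant terms. By \eqref{defL}, the constant terms of $L_V(z)-K$ and of its square are $V-K$ and $(V-K)^2+2dI$. By \eqref{Ez}, those of $E_l(k+n)$ and of its square are $0$ and $2\sum_j\rho_j^{-l_j}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
If $V\equiv K$, then the constant vector is an eigenvector of $L_V(z)$ with the entire eigenvalue $K+E_0(k)$.

Conversely, suppose that $V$ is real and $B(H)$ contains the graph of an entire function. Theorem \ref{thm1} gives \eqref{product}, and $K$ is real by \eqref{trace1}. The left side of \eqref{trace2} is then nonnegative, while the right side has nonpositive real part. Both must vanish, so $V\equiv K$.
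\end{proof}

\begin{remark}
For complex $V$, the two sides of \eqref{trace2} need not vanish. Take $d=1$, $q_1=2$ and $V(n)=2i(-1)^n$. The eigenvalues of $L_V(z)$ are $\pm(z-z^{-1})$, so $l=1$, and both sides of \eqref{trace2} equal $-4$.
\end{remark}

\section{Proof of Theorem \ref{thm3}}\label{S5}

We use B\'ezout's theorem in the following form \cite[Chapter 3, \S5]{clo}. Suppose that $p_1,\dots,p_N\in\C[x_1,\dots,x_N]$ have positive degrees, and that their top-degree homogeneous parts have no common zero except the origin. Then $p_1,\dots,p_N$ have exactly $\prod_m\deg p_m$ common zeros in $\C^N$, counted with multiplicity.

\begin{lemma}[Friedland \cite{fri72,fri77}]\label{lemfri}
Let $M$ be a complex $N\times N$ matrix and let $\eta_1,\dots,\eta_N\in\C$. The number of $x\in\C^N$ for which
\[
\det(M+\diag(x)-\lambda I)=\prod_{m=1}^N(\eta_m-\lambda)\quad\text{for all }\lambda\in\C
\]
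is at least $1$ and at most $N!$.
\end{lemma}

\begin{proof}
For $m=1,\dots,N$, equating the coefficients of $(-\lambda)^{N-m}$ gives an equation of degree $m$ in $x$. Its top-degree part is the $m$-th elementary symmetric polynomial. These $N$ symmetric polynomials vanish together only at $x=0$, so B\'ezout's theorem applies.
\end{proof}

For $l\in W$, put
\[
P_l(k,\lambda)=\prod_{n\in W}\bigl(E_l(k+n)-\lambda\bigr).
\]

\begin{lemma}\label{lemexist}
For each $l\in W$ there is a $\Gamma$-periodic $V$ such that $\det(D_V(k)-\lambda I)=P_l(k,\lambda)$ on $\C^d\times\C$.
\end{lemma}

\begin{proof}
First let $d=1$, and drop the index $j$. By Lemma \ref{lemfri} with $M=S+S^{-1}$, we can choose $V$ so that the identity holds at $k=0$ for all $\lambda$. Fix $\lambda$. Both $\det(L_V(z)-\lambda I)$ and $P_l(k,\lambda)$ are Laurent polynomials in $z$ with exponents between $-q$ and $q$. Both are invariant under $k\mapsto k+1$, that is, under $z\mapsto\rho z$. So only the exponents $0$ and $\pm q$ occur. The coefficients of $z^{\pm q}$ in the determinant are $\det S^{\pm1}=(-1)^{q-1}$. In $P_l$ they are
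\[
\prod_{n=0}^{q-1}\rho^{n}=(-1)^{q-1}\quad\text{and}\quad\prod_{n=0}^{q-1}\rho^{-n-l}=(-1)^{q-1}.
\]
The difference of the two polynomials is therefore independent of $k$, and it vanishes at $k=0$.

For general $d$, let $V_j$ be the one-dimensional potential just constructed for the pair $(q_j,l_j)$, and set $V(n)=\sum_jV_j(n_j)$. On $\ell^2(\Z^d/\Gamma)=\bigotimes_j\ell^2(\Z/q_j\Z)$, the matrix $L_V(z)$ is the Kronecker sum of the matrices $L_{V_j}(z_j)$. Its eigenvalues, with multiplicity, are the sums formed by taking one eigenvalue from each summand. By \eqref{Ez}, these are the numbers $E_l(k+n)$, $n\in W$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
By Theorem \ref{thm1} and \eqref{trace1}, $V\in X_e$ if and only if the characteristic polynomial of $D_V(k)$ is $P_l$ for some $l\in W$. Every $P_l$ occurs, by Lemma \ref{lemexist}.

The $P_l$ are pairwise distinct. Indeed, if $P_l=P_{l'}$, then
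\[
\prod_{n\in W}\bigl(E_l(k+n)-E_{l'}(k)\bigr)=0\quad\text{on }\C^d.
\]
So $E_l(\cdot+n)=E_{l'}$ for some $n\in W$, and \eqref{Ez} forces $n=0$ and $l=l'$. Thus $X_e$ consists of exactly $Q$ classes.

Finally, $D_V(0)$ is obtained from the fixed matrix $D_0(0)$ by adding the diagonal matrix $V$. By Lemma \ref{lemfri}, each class contains at most $Q!$ potentials.
\end{proof}

\end{document}
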